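\documentclass[10pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Berger dilations and Fej\'er inequalities]{Berger dilations and Fej\'er inequalities in multivariable operator theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Contents}
{\it
Introduction

Part I. Dilations for $n$-tuples of operators
\begin{enumerate}
\item[1.] Joint numerical radius and reflections
\item[2.] Complete positivity and the mapping theorem
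\end{enumerate}

Part II. Coefficient inequalities
\begin{enumerate}
\item[3.] Fej\'er and Haagerup--de la Harpe inequalities
\end{enumerate}

References
}

\section*{Introduction}

Let $\FF_n^+$ be the free semigroup on $g_1,\ldots,g_n$, with identity $g_0$. In \cite{Po}, Popescu attached to each $n$-tuple $T=(T_1,\ldots,T_n)$ of bounded operators on a Hilbert space $\cH$ its {\it joint numerical radius}
$$
w(T):=\sup\Bigl\{\Bigl|\sum_{\alpha\in\FF_n^+}\sum_{j=1}^n\langle h_\alpha,T_jh_{g_j\alpha}\rangle\Bigr|:\ h_\alpha\in\cH,\ \sum_{\alpha\in\FF_n^+}\|h_\alpha\|^2=1\Bigr\},
$$
which is the usual numerical radius when $n=1$. His theory of this invariant rests on a multivariable form of Berger's dilation theorem \cite{B}, and it ends with a multivariable form of the inequalities of Fej\'er \cite{Fe} and Egerv\'ary--Sz\'asz \cite{ES}. No single theorem is designated as the main one of \cite{Po}, so we give short proofs of both, in full generality. The proofs use only elementary Hilbert space facts, and every lemma is proved here. Theorem numbers from \cite{Po} refer to its arXiv version.

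In Section 1 we prove the dilation theorem \cite[Theorem 1.8]{Po}: {\it $w(T)\leq1$ if and only if there are isometries $V_1,\ldots,V_n$ with orthogonal ranges, on a Hilbert space containing $\cH$, such that}
$$
T_\alpha=2P_\cH V_\alpha|\cH,\qquad \alpha\in\FF_n^+\setminus\{g_0\}.
$$
Here $T_\alpha:=T_{i_1}\cdots T_{i_k}$ for $\alpha=g_{i_1}\cdots g_{i_k}$, and $P_\cH$ is the orthogonal projection onto $\cH$.

The work in Popescu's proof is to show that a kernel containing all the products $T_\alpha$ is positive definite. He identifies its finite sections with sums of resolvents of truncated operators on a Fock space. The standard one-variable proofs also go through resolvents (see \cite[Chapter I]{SzF} and \cite[Chapter 3]{Pa}). Another route is Ando's factorization \cite{An}; Paulsen and Zheng \cite{PZ} obtained an Ando type theorem for tuples, using either nuclearity of the Cuntz algebra or shorted operators.

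Our proof needs no positivity beyond the hypothesis. The condition $w(T)\le1$ says that a certain quadratic form is nonnegative. The left shifts $U_1,\ldots,U_n$ are isometries with orthogonal ranges for that form, and the dilation is
$$
V_i:=(2P_\cH-I)U_i.
$$
To check this, one multiplies out $V_\alpha$. Since $2P_\cH-I$ is an involution, the same computation proves the converse.

In Section 2 we deduce the characterization of $w(T)\le 1$ by complete positivity \cite[Theorem 1.3]{Po}, and the matrix-valued mapping theorem of Berger--Kato--Stampfli type \cite[Theorem 1.10]{Po} (see \cite{BS}, \cite{K} for $n=1$, and \cite{BCK} for later consequences). The factorization theorem for positive multi-Toeplitz polynomials, which \cite{Po} uses at this point, is not needed.

In Section 3 we prove \cite[Theorem 8.1]{Po}, the main result of the last section of that paper. It bounds the joint numerical radius of the coefficients of a positive multi-Toeplitz polynomial. The original proof combines the factorization theorem with a multivariable Haagerup--de la Harpe inequality. The latter is derived there from a nilpotent dilation theorem, and through it from the theorems of Arveson and Stinespring. We evaluate the polynomial on one circle of test vectors and sum over finitely many points of that circle. The Haagerup--de la Harpe inequality is then a corollary. Related inequalities appear in \cite{HD}, \cite{BC}, and \cite{Po-Bohr}.

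The theorems are Popescu's, and several of the tools are known. Lemma \ref{naimark} is his Naimark type theorem \cite{Po-posdef}, and Lemma \ref{poisson} is his Poisson transform \cite{Po-poisson}. The auxiliary tuple $U$ is the kind of dilation that occurs, for nilpotency order two, in \cite{Ar} and \cite[Theorem 7.1]{Po}. Multiplication by $2P_\cH-I$ is, up to sign, a perturbation of Clark type \cite{Cl}; see \cite{JM} for the noncommutative theory. Lemma \ref{fejer} is Fej\'er's inequality, proved by the classical device of positive quadrature. Our contribution is the proof of the dilation theorem by a reflection, which we have not found in the literature, and the direct reduction in Section 3. The other topics of \cite{Po}, such as joint spectra, $\rho$-radii, and models on the symmetric Fock space, are not treated.

\section*{Part I. Dilations for $n$-tuples of operators}

\section{Joint numerical radius and reflections}

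This section contains the proof of the dilation theorem. Inner products are linear in the first variable. We write $|\alpha|$ for the length of a word $\alpha$ and $\tilde\alpha$ for its reverse, and we put $T_{g_0}:=I$. A tuple $V$ is a {\it row isometry} if $V_i^*V_j=\delta_{ij}I$. A tuple $W$ is a {\it row contraction} if $\sum_iW_iW_i^*\le I$, that is, if the row operator $[W_1,\ldots,W_n]$ has norm at most one.

For $h=(h_\alpha)\in\ell^2(\FF_n^+;\cH)$, set
$$
s_T(h):=\sum_{\alpha\in\FF_n^+}\sum_{j=1}^n\langle h_\alpha,T_jh_{g_j\alpha}\rangle .
$$
By the Cauchy--Schwarz inequality, $s_T$ is a bounded quadratic form, and
\begin{equation}\label{bound}
w(T)=\sup_{\|h\|=1}|s_T(h)|\le\|[T_1,\ldots,T_n]\|.
\end{equation}
Thus $w$ is a norm continuous seminorm, and finitely supported $h$ suffice in the supremum.

Given operators $C_\gamma\in B(\cH)$, $\gamma\ne g_0$, define their {\it kernel} by
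$$
K(\alpha,\alpha):=I,\qquad K(\alpha,\alpha\gamma):=C_\gamma,\qquad K(\alpha\gamma,\alpha):=C_\gamma^*,
$$
and $K(\alpha,\beta):=0$ for all other pairs. On finitely supported families $x,y:\FF_n^+\to\cH$, consider the Hermitian form
$$
[x,y]:=\sum_{\alpha,\beta}\langle K(\alpha,\beta)x_\beta,y_\alpha\rangle.
$$
The kernel is {\it positive definite} if $[x,x]\ge0$ for all $x$.

\begin{lemma}\label{naimark}
The kernel $K$ is positive definite if and only if there is a row isometry $U$, on a Hilbert space $\cK\supseteq\cH$, with $C_\gamma=P_\cH U_\gamma|\cH$ for all $\gamma\neq g_0$.
\end{lemma}

\begin{proof}
If $U$ exists, then $K(\alpha,\beta)=P_\cH U_\alpha^*U_\beta|\cH$, so $[x,x]=\|\sum_\alpha U_\alpha x_\alpha\|^2\geq0$.

Conversely, let $\cK$ be the Hilbert space obtained from $[\cdot,\cdot]$ by dividing out null vectors and completing. Write $\delta_\alpha h$ for the family equal to $h$ at $\alpha$ and to zero elsewhere. The map $h\mapsto\delta_{g_0}h$ embeds $\cH$ isometrically in $\cK$. Since $K(g_i\alpha,g_j\beta)=\delta_{ij}K(\alpha,\beta)$, the shifts $U_i:\delta_\alpha h\mapsto\delta_{g_i\alpha}h$ define a row isometry on $\cK$. Finally,
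$[U_\gamma\delta_{g_0}h,\delta_{g_0}h']=[\delta_\gamma h,\delta_{g_0}h']=\langle C_\gamma h,h'\rangle$.
\end{proof}

The next lemma is the key step. We use it only for $\lambda=0$ and $\lambda=1$, with the convention $0^0=1$.

\begin{lemma}\label{reflection}
Let $U$ be a row isometry on $\cK\supseteq\cH$, let $P:=P_\cH$, and suppose that
$$
PU_\alpha|\cH=\tfrac12\lambda^{|\alpha|-1}T_\alpha,\qquad\alpha\ne g_0.
$$
Then the operators $V_i:=(2P-I)U_i$ form a row isometry, and
$$
PV_\alpha|\cH=\tfrac12(1-\lambda)^{|\alpha|-1}T_\alpha,\qquad\alpha\ne g_0.
$$
\end{lemma}

\begin{proof}
The operator $2P-I$ is unitary, so $V$ is a row isometry. As $P(2P-I)=P$, for $\alpha=g_{i_1}\cdots g_{i_k}$ we have
$$
PV_\alpha|\cH=PU_{i_1}(2P-I)U_{i_2}\cdots(2P-I)U_{i_k}|\cH.
$$
Multiply out the $k-1$ parentheses. Choosing $2P$ in $c$ of them cuts $\alpha$ into nonempty words $\alpha_0,\ldots,\alpha_c$, and gives the term
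$$
2^c(-1)^{k-1-c}\,(PU_{\alpha_0}|\cH)\cdots(PU_{\alpha_c}|\cH)=\tfrac12(-\lambda)^{k-1-c}\,T_\alpha.
$$
There are $\binom{k-1}{c}$ such choices, so the sum of all terms is $\frac12(1-\lambda)^{k-1}T_\alpha$.
\end{proof}

\begin{theorem}\label{berger}
Let $T_1,\ldots,T_n\in B(\cH)$. Then $w(T)\le1$ if and only if there is a row isometry $V$, on a Hilbert space $\cK\supseteq\cH$, such that
\begin{equation}\label{dil}
T_\alpha=2P_\cH V_\alpha|\cH,\qquad\alpha\in\FF_n^+\setminus\{g_0\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $K$ be the kernel of the operators $C_{g_j}:=\frac12T_j$ and $C_\gamma:=0$, $|\gamma|\ge2$. If $h$ is finitely supported and $x_\alpha:=h_{\tilde\alpha}$, then
$$
[x,x]=\sum_\alpha\|x_\alpha\|^2+\re\sum_{\alpha,j}\langle x_\alpha,T_jx_{\alpha g_j}\rangle=\|h\|^2+\re s_T(h).
$$
Replacing $h_\alpha$ by $z^{|\alpha|}h_\alpha$, where $|z|=1$, multiplies $s_T(h)$ by $\bar z$. Hence $w(T)\le1$ if and only if $K$ is positive definite. By Lemma \ref{naimark}, this holds if and only if some row isometry $U$ satisfies
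\begin{equation}\label{nil}
P_\cH U_j|\cH=\tfrac12T_j\quad(1\le j\le n),\qquad P_\cH U_\alpha|\cH=0\quad(|\alpha|\ge2).
\end{equation}
Lemma \ref{reflection} turns \eqref{nil} into \eqref{dil} when $\lambda=0$, and \eqref{dil} into \eqref{nil} when $\lambda=1$.
\end{proof}

For $n=1$, extending the isometry $V_1$ to a unitary operator gives Berger's original statement.

\section{Complete positivity and the mapping theorem}

We now pass from the dilation to the functional calculus. The full Fock space $F^2(H_n)$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and its left creation operators are given by $S_ie_\alpha=e_{g_i\alpha}$. They form a row isometry $S$. The noncommutative disc algebra $\cA_n$ is the norm closure of the polynomials $p(S)=\sum a_\alpha S_\alpha$. We write $p(0):=a_{g_0}$ and
$$
\cS:=\{p(S)+q(S)^*:\ p,q\text{ polynomials}\}.
$$
The operators $I$, $S_\alpha$, $S_\alpha^*$ $(\alpha\ne g_0)$ form a linear basis of $\cS$, so the maps on $\cS$ below are well defined.

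\begin{lemma}\label{poisson}
If $W$ is a row contraction on $\cK$, then the map
$$
\Phi_W:\cS\to B(\cK),\qquad \Phi_W\bigl(p(S)+q(S)^*\bigr):=p(W)+q(W)^*,
$$
is completely positive and completely contractive.
\end{lemma}

\begin{proof}
For $0<r<1$, put $\Delta_r:=(I-r^2\sum_iW_iW_i^*)^{1/2}$ and
$$
L_r\xi:=\sum_{\alpha\in\FF_n^+} e_\alpha\otimes r^{|\alpha|}\Delta_rW_\alpha^*\xi,\qquad\xi\in\cK.
$$
Let $a_k:=r^{2k}\sum_{|\alpha|=k}\|W_\alpha^*\xi\|^2$. Since $a_k\le r^{2k}\|\xi\|^2$, we get $\|L_r\xi\|^2=\sum_{k\ge0}(a_k-a_{k+1})=\|\xi\|^2$. Thus $L_r$ is an isometry. Also $(S_i^*\otimes I)L_r=L_r(rW_i^*)$, whence $L_r^*(S_\alpha\otimes I)L_r=r^{|\alpha|}W_\alpha$. So $\Phi_W$ is the pointwise norm limit, as $r\to1$, of the completely positive and completely contractive maps $X\mapsto L_r^*(X\otimes I)L_r$.
\end{proof}

\begin{theorem}\label{cp}
For $T_1,\ldots,T_n\in B(\cH)$, the following are equivalent:
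\begin{enumerate}
\item[(i)] $w(T)\le1$;
\item[(ii)] some row contraction $W$, on a Hilbert space containing $\cH$, satisfies $T_\alpha=2P_\cH W_\alpha|\cH$ for all $\alpha\ne g_0$;
\item[(iii)] the map $\Psi:\cS\to B(\cH)$ given by
$$
\Psi\bigl(p(S)+q(S)^*\bigr):=p(T)+q(T)^*+\bigl(p(0)+\overline{q(0)}\bigr)I
$$
is completely positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{berger} gives (i)$\Rightarrow$(ii). If (ii) holds, then $\Psi=2P_\cH\Phi_W(\cdot)|\cH$, and (iii) follows from Lemma \ref{poisson}.

Assume (iii). Each finite section of $[S_\alpha^*S_\beta]_{\alpha,\beta}$ is a positive matrix over $\cS$. Therefore the kernel $\frac12\Psi(S_\alpha^*S_\beta)$ is positive definite. It is the kernel of the operators $C_\gamma=\frac12T_\gamma$. Lemma \ref{naimark} yields \eqref{dil}, and Theorem \ref{berger} gives (i).
\end{proof}

Suppose that $w(T)\le1$, and let $V$ be as in \eqref{dil}. For a polynomial $F=\sum A_\alpha\otimes S_\alpha$ with $m\times m$ matrix coefficients, write $F(T):=\sum A_\alpha\otimes T_\alpha$ and $F(0):=A_{g_0}$. With $Q:=I_{\CC^m}\otimes P_\cH$, we have
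\begin{equation}\label{calc}
F(T)+F(0)\otimes I=2QF(V)|\CC^m\otimes\cH.
\end{equation}
By Lemma \ref{poisson}, $\|F(0)\|\le\|F\|$ and $\|F(V)\|\le\|F\|$, so $\|F(T)\|\le3\|F\|$. Hence $F(0)$ and $F(T)$ are defined by continuity for all $F\in M_m\otimes\cA_n$.

\begin{theorem}\label{mapping}
If $w(T)\le1$ and $F_1,\ldots,F_k\in M_m\otimes\cA_n$, then
$$
w\bigl(F_1(T),\ldots,F_k(T)\bigr)\le\|[F_1,\ldots,F_k]\|+2\Bigl(\sum_{j=1}^k\|F_j(0)\|^2\Bigr)^{1/2}.
$$
\end{theorem}

\begin{proof}
By continuity, we may assume that the $F_j$ are polynomials. Set $G_j:=F_j-F_j(0)\otimes I$, and take $c>\|[G_1,\ldots,G_k]\|$. By Lemma \ref{poisson}, the operators $W_j:=c^{-1}G_j(V)$ form a row contraction. Put $Y_j:=c^{-1}G_j(T)$. A nonempty product of the $G_j$ has no constant term, so \eqref{calc} gives
$$
Y_\beta=2QW_\beta|\CC^m\otimes\cH,\qquad\beta\in\FF_k^+\setminus\{g_0\}.
$$
Theorem \ref{cp} shows that $w(Y)\le1$. Thus
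$$
w\bigl(G_1(T),\ldots,G_k(T)\bigr)\le\|[G_1,\ldots,G_k]\|\le\|[F_1,\ldots,F_k]\|+\|[F_1(0),\ldots,F_k(0)]\|.
$$
By \eqref{bound}, restoring the constant terms increases $w$ by at most $\|[F_1(0),\ldots,F_k(0)]\|$. This norm does not exceed $(\sum_j\|F_j(0)\|^2)^{1/2}$.
\end{proof}

\section*{Part II. Coefficient inequalities}

\section{Fej\'er and Haagerup--de la Harpe inequalities}

This section is independent of the dilation theory above. We begin with the scalar inequality. The unit circle is denoted by $\TT$.

\begin{lemma}\label{fejer}
Let $d\ge1$. If $f(z)=\sum_{|l|\le d}c_lz^l$ is nonnegative on $\TT$, then $|c_1|\le c_0\cos\frac{\pi}{d+2}$.
\end{lemma}

\begin{proof}
After a rotation, $c_1=c_{-1}\ge0$. Put $N:=d+2$. The roots of $z^N=-1$ satisfy $\re z\le\cos\frac\pi N$, and the sum of $z^l$ over these roots vanishes for $0<|l|<N$. The trigonometric polynomial $(\cos\frac\pi N-\re z)f(z)$ has degree less than $N$, so its mean over the roots is its constant term:
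$$
0\le\frac1N\sum_{z^N=-1}\Bigl(\cos\frac\pi N-\re z\Bigr)f(z)=c_0\cos\frac\pi N-c_1.\qedhere
$$
\end{proof}

The {\it euclidean operator radius} of a tuple is
$$
w_e(T):=\sup_{\|h\|=1}\Bigl(\sum_j|\langle T_jh,h\rangle|^2\Bigr)^{1/2}.
$$
Both $w$ and $w_e$ are unchanged by permuting the entries of $T$. We write $[t]$ for the integer part of $t$.

In \cite[Theorem 8.1]{Po}, the next result is stated with the right creation operators $R_i$ in place of $S_i$. The two statements are equivalent, because the unitary operator $e_\alpha\mapsto e_{\tilde\alpha}$ conjugates each $R_i$ to $S_i$.

\begin{theorem}\label{multi-fejer}
Let $m\ge2$, and let $A_0$ and $A_{(\alpha)}$, $1\le|\alpha|\le m-1$, be operators on $\cH$ such that
$$
F:=I\otimes A_0+\sum_{1\le|\alpha|\le m-1}\bigl(S_\alpha\otimes A_{(\alpha)}^*+S_\alpha^*\otimes A_{(\alpha)}\bigr)\ge0.
$$
Then, for $1\le k\le m-1$,
$$
w_e(A_{(\alpha)}:\ |\alpha|=k)\le w(A_{(\alpha)}:\ |\alpha|=k)\le\|A_0\|\cos\frac{\pi}{\left[\frac{m-1}k\right]+2}.
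$$
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of words whose length is divisible by $k$. It is the free semigroup on the $n^k$ words of length $k$. Consequently, $w(A_{(\alpha)}:|\alpha|=k)$ is the supremum of the moduli of the numbers
$$
c_1:=\sum_{\beta\in\Gamma}\sum_{|\alpha|=k}\langle h_\beta,A_{(\alpha)}h_{\alpha\beta}\rangle,\qquad\text{where }\sum_{\beta\in\Gamma}\|h_\beta\|^2=1.
$$
Fix such a family $(h_\beta)$, and put
$$
x_z:=\sum_{\beta\in\Gamma}z^{-|\beta|/k}e_\beta\otimes h_\beta,\qquad z\in\TT.
$$
The number $\langle(S_\alpha\otimes A_{(\alpha)}^*)x_z,x_z\rangle$ is zero if $\alpha\notin\Gamma$. If $|\alpha|=lk$, it equals $z^l\sum_{\beta\in\Gamma}\langle h_\beta,A_{(\alpha)}h_{\alpha\beta}\rangle$. Hence $f(z):=\langle Fx_z,x_z\rangle$ is a nonnegative trigonometric polynomial of degree at most $\left[\frac{m-1}k\right]$. Its coefficient of $z$ is $c_1$, and its constant term is $\sum_\beta\langle A_0h_\beta,h_\beta\rangle\le\|A_0\|$. Lemma \ref{fejer} gives the second inequality.

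The first inequality holds for every tuple $T$, by the following argument from \cite{Po}. Take a unit vector $u\in\cH$ and a scalar tuple $\lambda$ of euclidean norm $\|\lambda\|<1$. The family $h_\alpha:=(1-\|\lambda\|^2)^{1/2}\lambda_\alpha u$ has norm one, and $s_T(h)=\sum_j\bar\lambda_j\langle u,T_ju\rangle$. The supremum over $\lambda$ and $u$ gives $w_e(T)\le w(T)$.
\end{proof}

The choice $A_0=I$, $A_{(\alpha)}=T_{\tilde\alpha}$ is \cite[Theorem 7.5]{Po}. It yields Popescu's extension \cite[Corollary 7.7]{Po} of the inequality of Haagerup and de la Harpe \cite{HD}.

\begin{corollary}
Let $m\geq2$, and suppose that $T_\alpha=0$ whenever $|\alpha|=m$. Then, for $1\le k\le m-1$,
$$
w(T_\alpha:\ |\alpha|=k)\le\|[T_1,\ldots,T_n]\|^k\cos\frac{\pi}{\left[\frac{m-1}k\right]+2}.
$$
\end{corollary}

\begin{proof}
By homogeneity, it suffices to treat a row contraction $T$. The operator $X:=\sum_iS_i\otimes T_i^*$ satisfies $X^*X=I\otimes\sum_iT_iT_i^*\le I$ and $X^l=\sum_{|\alpha|=l}S_\alpha\otimes T_{\tilde\alpha}^*$. In particular, $X^m=0$. With $Y:=\sum_{l=0}^{m-1}X^l=(I-X)^{-1}$, we obtain
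$$
I+\sum_{l=1}^{m-1}(X^l+X^{*l})=Y+Y^*-I=Y^*(I-X^*X)Y\ge0.
$$
Now apply Theorem \ref{multi-fejer} with $A_0=I$ and $A_{(\alpha)}=T_{\tilde\alpha}$.
\end{proof}

\end{document}
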